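\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sequence}[1]{\langle #1 \rangle}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\title{Cohesive avoidance and enumeration operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov showed that if $m<2^n$, then there are sets $R_0,\ldots,R_{n-1}$ such that every partition of $\omega$ into $m$ parts that is arithmetical in these sets has a part with an infinite subset computing no set cohesive for them. Hirschfeldt and Jockusch, and Patey, extended this to arbitrary partitions. We give a short, self-contained proof of the extended theorem. It consists of a diagonal intersection, one application of compactness, and one application of the Baire category theorem. It needs no Seetapun trees, basis theorems, or disjunctive requirements.
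\end{abstract}

\maketitle

\section{Introduction}

How much information can be stored in a finite partition of $\omega$, if it must be recoverable from every infinite subset of every part? When the information is a single set, only computable sets can be stored.

\begin{theorem}[Dzhafarov and Jockusch \cite{DJ}, Lemma 3.2]
A set that is computable from every infinite subset of every part of some finite partition of $\omega$ is computable.
\end{theorem}

\noindent The answer changes if different subsets may compute different solutions to a problem. An infinite set is \emph{cohesive} for a sequence $\vec{R}$ of sets if, for each term $R_i$, it is contained up to a finite set in $R_i$ or in $\overline{R_i}$. The sets $R_0,\ldots,R_{n-1}$ cut $\omega$ into $2^n$ cells, and all infinite subsets of these cells are cohesive for them. Dzhafarov \cite{Dzh} discovered that fewer parts do not suffice in general. We give a new proof of his two theorems to this effect, in the following form.

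\begin{theorem}\label{theorem_main}
Let $n\geq 2$ and $m<2^n$. There are sets $R_0,\ldots,R_{n-1}$ such that every partition $A_0,\ldots,A_{m-1}$ of $\omega$ has a part with an infinite subset computing no set cohesive for $\sequence{R_0,\ldots,R_{n-1}}$.
\end{theorem}

\begin{theorem}\label{theorem_general}
There are sets $R_0,R_1,\ldots$ such that every finite partition of $\omega$ has a part with an infinite subset computing no set cohesive for $\sequence{R_i : i\in\omega}$.
\end{theorem}

\noindent In \cite{Dzh} the partition is assumed to be arithmetical in $\vec{R}$ (hyperarithmetical, in the published version). This assumption was removed by Hirschfeldt and Jockusch \cite[Theorem 3.9]{HJ} and by Patey \cite[Section 3]{Patey}. Patey also showed that $\vec{R}$ can be taken to be $\Delta^0_2$. Dzhafarov, Patey, Solomon, and Westrick \cite{DPSW} later used tree labeling to pass from partitions to stable colorings of pairs. We do not reprove these last two refinements.

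The theorems arose in reverse mathematics. There, $\COH$ asserts that cohesive sets always exist, and $\D^2_m$ asserts that a partition into $m$ parts, given by a $\Delta^0_2$ definition with set parameters, has a part with an infinite subset. One problem is \emph{strongly reducible} to another if each instance of the first computes an instance of the second, all of whose solutions compute solutions to the original instance. Theorem \ref{theorem_general} therefore gives the following.

\begin{corollary}[Dzhafarov \cite{Dzh}]
There is no strong reduction of $\COH$ to $\forall m\,\D^2_m$.
\end{corollary}

The original proof forces $\vec{R}$ together with subsets of all the parts, and its key step uses nested sequences of finite trees in the style of Seetapun. The simplest earlier proof known to us is Patey's \cite[Theorem 3.2]{Patey}. It fixes cells with hyperimmune complements and then builds subsets of all $m$ parts at once by Mathias forcing. Each requirement is a disjunction over the parts, and a pairing argument selects a successful part at the end. Since the reservoirs are chosen after the cells, they must preserve hyperimmunity, which is arranged by the hyperimmune-free basis theorem.

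Our proof does all the thinning of reservoirs \emph{before} choosing $\vec{R}$. It produces one set $X$ that serves for every partition, so there is nothing to preserve and the complexity of $X$ is irrelevant. Inside $X$, each part can be treated on its own. If all its infinite subsets compute cohesive sets, then by Baire category a single enumeration operator maps it into one cell, while mapping all infinite subsets of $X$ to infinite sets (Lemma \ref{lemma_category}). But $\vec{R}$ is chosen so that the images of the $m$ parts under any such operators together meet all $2^n$ cells.

The contribution here is this arrangement of the argument, and the individual steps have precedents. Lemma \ref{lemma_thin} imitates the classical construction of a cohesive set. A related preliminary thinning, for a single Borel map and by way of the Galvin--Prikry theorem, is used by Goto \cite[Section 2]{Goto}. Lemma \ref{lemma_coloring} combines compactness over all partitions, as in \cite{DJ} and \cite[Lemma 3.9]{Patey}, with the long constant blocks of \cite{Dzh}. Extracting an enumeration operator from a category argument is the idea behind Selman's theorem \cite{Selman}. For subsets of a given set and a fixed target set, see Jockusch \cite[Theorem 5.3]{Jockusch} and Greenberg, Harrison-Trainor, Patey, and Turetsky \cite[Proposition 2.1 and Section 3.1]{GHPT}. The final step, which combines one witness from each part, resembles \cite[Lemma 2.1]{DPSW}. None of these results is assumed below.

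\section{Proofs of Theorems \ref{theorem_main} and \ref{theorem_general}}

We write $Z_{\geq s}$ for $\{x\in Z : x\geq s\}$, and $W_e^S$ for the $e$th set c.e.\ in $S$. Parts of a partition may be empty. An \emph{enumeration operator} $\Psi$ is given by a c.e.\ set of pairs $\sequence{y,E}$, with $y\in\omega$ and $E\subseteq\omega$ finite, and it acts on sets by
\[
\Psi(Z)=\{y : \sequence{y,E}\in\Psi \text{ for some } E\subseteq Z\}.
\]
We use three evident facts. There are countably many enumeration operators, each is monotone under inclusion, and $y\in\Psi(Z)$ is always witnessed by a finite subset of $Z$.

\subsection{Proof of Theorem \ref{theorem_main}}

We first choose $X$.

\begin{lemma}\label{lemma_thin}
There is an infinite set $X$ such that for every enumeration operator $\Psi$, if $\Psi(X_{\geq s})$ is infinite for all $s$, then $\Psi(Z)$ is infinite for all infinite $Z\subseteq X$.
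\end{lemma}

\begin{proof}
List the enumeration operators as $\Theta_0,\Theta_1,\ldots$, and put $Y_0=\omega$. Let $Y_{i+1}$ be an infinite subset of $Y_i$ with $\Theta_i(Y_{i+1})$ finite if there is one, and let $Y_{i+1}=Y_i$ otherwise. Choose $X=\{x_0<x_1<\cdots\}$ with $x_i\in Y_i$, so that $X_{\geq x_i}\subseteq Y_i$ for all $i$.

Suppose $\Theta_i(Z)$ is finite for some infinite $Z\subseteq X$. Then $Z\cap Y_i$ is an infinite subset of $Y_i$ with finite image under $\Theta_i$. Hence $\Theta_i(Y_{i+1})$ is finite, and so is its subset $\Theta_i(X_{\geq x_{i+1}})$.
\end{proof}

Fix such an $X$ for the rest of the article.

\begin{definition}
An enumeration operator $\Psi$ is \emph{large} if $\Psi(Z)$ is infinite for all infinite $Z\subseteq X$.
\end{definition}

Next we choose a coloring, whose binary digits will be the sets $R_i$.

\begin{lemma}\label{lemma_coloring}
There is a function $c:\omega\to\omega$ such that for all $m\geq 1$, all large $\Psi_0,\ldots,\Psi_{m-1}$, and all partitions $B_0,\ldots,B_{m-1}$ of $X$, the function $c$ takes every value in $\omega$ on $\bigcup_{j<m}\Psi_j(B_j)$.
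\end{lemma}

\begin{proof}
We define $c$ by initial segments. One stage is devoted to each of the countably many tuples $\sequence{u,\Psi_0,\ldots,\Psi_{m-1}}$ with $u\in\omega$, $m\geq 1$, and all $\Psi_j$ large. Suppose that $c$ is defined on $[0,s)$ when this tuple is reached.

Identify the partitions of $X$ into $m$ parts with the points of the compact space $m^X$. For each $y\geq s$, the partitions satisfying $y\in\bigcup_{j<m}\Psi_j(B_j)$ form an open set. These open sets cover $m^X$, because every partition has an infinite part $B_j$, and then $\Psi_j(B_j)$ is infinite. By compactness, there is a $t>s$ such that $\bigcup_{j<m}\Psi_j(B_j)$ meets $[s,t)$ for every partition. Give $c$ the constant value $u$ on $[s,t)$.
\end{proof}

The last lemma concerns a single set rather than a partition. It is proved in Section \ref{section_category}.

\begin{lemma}\label{lemma_category}
Let $B\subseteq X$, and let $C_0,\ldots,C_{k-1}$ be sets, where $k\geq 1$. Suppose that each infinite subset of $B$ computes an infinite subset of one of the $C_u$. Then $\Psi(B)\subseteq C_u$ for some large $\Psi$ and some $u<k$.
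\end{lemma}

To prove the theorem, take $c$ from Lemma \ref{lemma_coloring}. For $i\in\omega$, let $R_i$ be the set of all $y$ such that $2^i$ occurs in the binary expansion of $c(y)$. Given $n$ and $m<2^n$, the cells determined by $R_0,\ldots,R_{n-1}$ are
\[
C_u=\{y : c(y)\equiv u \pmod{2^n}\},\qquad u<2^n.
\]
A set cohesive for $\sequence{R_0,\ldots,R_{n-1}}$ lies in one cell up to a finite set, and so computes an infinite subset of that cell.

Suppose that $A_0,\ldots,A_{m-1}$ partition $\omega$, and that every infinite subset of every $A_j$ computes such a cohesive set. For each $j<m$, Lemma \ref{lemma_category} gives a large $\Psi_j$ such that $\Psi_j(A_j\cap X)$ lies in one cell. Hence $\bigcup_{j<m}\Psi_j(A_j\cap X)$ meets at most $m$ cells. By Lemma \ref{lemma_coloring} it meets all $2^n$ of them, a contradiction. \qed

\subsection{Proof of Theorem \ref{theorem_general}}

The sets $R_0,R_1,\ldots$ just defined do not depend on $m$ or $n$. Given a partition into $m$ parts, choose $n\geq 2$ with $m<2^n$. As we have shown, some part has an infinite subset computing no set cohesive for $\sequence{R_0,\ldots,R_{n-1}}$, and hence none cohesive for the whole sequence. \qed

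\section{Proof of Lemma \ref{lemma_category}}\label{section_category}

If $B$ is finite, the operator $\Psi(Z)=Z\setminus B$ is large and satisfies $\Psi(B)=\emptyset$. So assume that $B$ is infinite, and give its power set the product topology of $2^B$. For $e\in\omega$ and $u<k$, let
\[
\mathcal{S}_{e,u}=\{S\subseteq B : W_e^S \text{ is an infinite subset of } C_u\}.
\]
By hypothesis, these classes together contain every infinite subset of $B$. The finite subsets of $B$ form a countable, hence meager, class. So by the Baire category theorem, some $\mathcal{S}_{e,u}$ is dense in a basic open set
\[
\mathcal{N}=\{F\cup Y : Y\subseteq B_{\geq r}\},\qquad\text{where } F\subseteq B\cap[0,r).
\]
Define
\[
\Psi(Z)=\bigcup\{W_e^{F\cup Y} : Y\subseteq Z_{\geq r}\}.
\]
A halting computation reads only finitely much of its oracle, so the union is unchanged if $Y$ is restricted to finite sets. Thus $\Psi$ is an enumeration operator.

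To see that $\Psi(B)\subseteq C_u$, let $y\in\Psi(B)$. Then $\{S\in\mathcal{N} : y\in W_e^S\}$ is a non-empty open subset of $\mathcal{N}$. It therefore contains some $S\in\mathcal{S}_{e,u}$, and so $y\in W_e^S\subseteq C_u$.

To see that $\Psi$ is large, let $s\geq r$. Then $\{F\cup Y : Y\subseteq B_{\geq s}\}$ is a non-empty open subset of $\mathcal{N}$, so it too contains some $S\in\mathcal{S}_{e,u}$. Since $B\subseteq X$, the infinite set $W_e^S$ is contained in $\Psi(X_{\geq s})$. Thus $\Psi(X_{\geq s})$ is infinite for all $s\geq r$, and by monotonicity for all $s$. By Lemma \ref{lemma_thin}, $\Psi$ is large. \qed

\end{document}
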